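\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{Regularity of FI-modules by transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{theoremprime}{Theorem B$'$}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the Church--Ellenberg bound on the Castelnuovo--Mumford regularity of an FI-module. The proof works with elements of a projective resolution and moves them one transposition at a time. It needs no shift or derivative functor, no Koszul complex, and no spectral sequence. The same argument proves the structure theorem of Church and Ellenberg for torsion-free FI-modules.
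\end{abstract}

\section{Introduction}

An FI-module packages a sequence of representations of the symmetric groups, together with maps between them, into a single algebraic object \cite{CEF}. In applications one wants to know when such a sequence stabilizes, and the answer depends on the degrees of its generators, relations, and higher syzygies. The basic estimate for these degrees is the regularity theorem of Church and Ellenberg \cite{CE}. The purpose of this paper is to prove that theorem directly from the definitions.

\para{Notation} An \emph{FI-module} is a functor $T\mapsto W_T$ from the category $\FI$ of finite sets and injections to abelian groups. Its degree is $\deg W=\sup\{\abs{T} : W_T\neq 0\}$, which is $-\infty$ if $W=0$. We write $[m]=\{1,\ldots,m\}$, and we abbreviate $T\setminus\{t\}$ to $T-t$ and $T\cup\{u\}$ to $T+u$. For $A\subset T$ we set
\[W_T^A=\sum_{a\in A}\im\big(W_{T-a}\to W_T\big).\]
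In particular $W_T^\emptyset=0$. An FI-module is \emph{based} if it is a direct sum of modules $M(m)=\Z[\Hom_{\FI}([m],-)]$.

\para{FI-homology} The subgroup $W_T^T$ is spanned by everything that comes from sets smaller than $T$. The formula $H_0(W)_T=W_T/W_T^T$ defines a right-exact functor $H_0$, whose left-derived functors are denoted $H_p$. One says that $W$ is \emph{generated in degree $\leq k$} if $\deg H_0(W)\leq k$. Here is the regularity theorem \cite[Theorem~A]{CE}.

\begin{maintheorem}[Church--Ellenberg]
\label{main:regularity}
If an FI-module $W$ satisfies $\deg H_0(W)\leq k$ and $\deg H_1(W)\leq d$, then
\[\deg H_p(W)\leq p+k+d-1\qquad\text{for every }p>0.\]
\end{maintheorem}

Throughout, $k$ and $d$ are arbitrary integers, and no module is assumed to be finitely generated.

\para{Saturated submodules} We say that a submodule $V$ of a based FI-module $M$ is \emph{saturated above $c$} if
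\begin{equation}
\label{eq:saturated}
V_T\cap M_T^A=V_T^A\qquad\text{whenever }A\subset T\text{ and }\abs{T}>c.
\end{equation}
The case $A=T$ of this identity says exactly that $H_1(M/V)_T=0$. The reason to consider all $A$ is that the resulting condition passes to the next syzygy, with $c$ replaced by $c+1$ (Lemma~\ref{lem:syzygy}). Theorem~\ref{main:regularity} therefore follows from a statement about the first syzygy alone.

\begin{maintheorem}
\label{main:saturation}
Let $M$ be a based FI-module generated in degree $\leq k$, and let $V\subset M$ be a submodule with $\deg H_1(M/V)\leq d$. Then $V$ is saturated above $k+d$.
\end{maintheorem}

This is a form of \cite[Theorem~E]{CE}; for the hypothesis on $H_1$, see Ramos \cite[Corollary~3.18]{Ramos}. Our contribution is its proof. Let $x\in V_S\cap M_S^A$. Given $t\in A$ and a spare point $u\notin S$, write
\[x=\big(x-(t\ u)x\big)+(t\ u)x.\]
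The second term comes from a set not containing $t$. The first term is an element of the same kind as $x$, with $t$ removed from $A$ and $u$ added to $S$. This move preserves $\abs{S}+\abs{A}$, and we keep track of that number.

\para{Earlier proofs of Theorem~\ref{main:regularity}} Church and Ellenberg prove their Theorem~E by a lexicographic analysis of subsets counted by the Catalan numbers. They then deduce regularity using the derived functors of the powers of the derivative $DW=\operatorname{coker}(W\to SW)$, where $S$ is the shift functor. Later proofs were given by Li \cite{Li}, building on Li--Yu \cite{LiYu}, by Gan \cite{Gan}, and by Church \cite{Church}. These pass from $W$ to $DW$ by induction on $k$, bounding torsion and regularity together.

The shortest proof we know of is Church's one-page note. It takes as input the computation of the derived functors of $D$, the isomorphism $H_0\circ D\cong S\circ H_0$, the Grothendieck spectral sequence of this composite, and the theorem that a Koszul complex computes FI-homology. The proof here uses none of these. It consists of Lemmas~\ref{lem:swap}, \ref{lem:small} and~\ref{lem:syzygy}, each a short manipulation of elements, and its only homological input is the long exact sequence of a derived functor. It also needs no separate reduction when $k\geq d$, such as \cite[Proposition~4.3]{CE}.

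\para{Sources of the argument} The identity \eqref{eq:saturated}, the plan of deducing regularity from it, and the operators $1-(t\ u)$ all come from \cite{CE}. In the language of that paper, \eqref{eq:saturated} is the vanishing of the first derived functor of $D^{\abs{A}}$ on $M/V$, and Lemma~\ref{lem:syzygy} is an elementwise counterpart of the induction in \cite[Theorem~4.8]{CE}; see also Bahran \cite{BahranD}. Enlarging $A$ by a point corresponds to taking one more derivative, as in Li's induction. The move above is an elementwise form of the fact that non-bijective maps kill $\ker(W\to SW)$, which is used in \cite{Li,Gan,Church}. The step we have not found elsewhere is Lemma~\ref{lem:small}. It describes generators of $V_T\cap M_T^A$ for \emph{every} $T$, including those where \eqref{eq:saturated} fails, and this is what allows a direct induction.

\para{Sharpness} The bound in Theorem~\ref{main:saturation} cannot be lowered when $0\leq k<d$, by an example in the introduction of \cite{CE}. A small case of it shows our move at work.

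\begin{example}
Let $M=M(1)$, so that $M_T$ has basis $\{e_t\}_{t\in T}$, and let $V$ be generated by $e_1+e_2\in M_{[2]}$. We may take $k=1$ and $d=2$. The element $x=e_2-e_3=(e_1+e_2)-(e_1+e_3)$ lies in $V_{[3]}\cap M_{[3]-1}$ but not in $V_{[3]-1}=\Z(e_2+e_3)$, so \eqref{eq:saturated} fails for $\abs{T}=3$. Once a fourth point is available, we have $x=(1\ 4)x\in V_{[4]-1}$.
\end{example}

The proof of Theorem~\ref{main:regularity} occupies \S\S\ref{sec:based}--\ref{sec:homology}. In \S\ref{sec:further} we observe that the same argument gives a bound independent of $k$, as well as Theorems~E and~E$'$ of \cite{CE} in full generality.

\section{Preliminaries on based FI-modules}
\label{sec:based}

\para{Resolutions} By Yoneda's lemma $\Hom(M(m),W)=W_{[m]}$. Hence based modules are projective, and every FI-module is a quotient of one. If $\deg H_0(W)\leq k$, then $W_T=W_T^T$ for $\abs{T}>k$, so by induction on $\abs{T}$ the groups $W_{[m]}$ with $m\leq k$ generate $W$. In that case $W$ is a quotient of a sum of modules $M(m)$ with $m\leq k$.

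\para{Supports} Let $M=\bigoplus_i M(m_i)$. Then $M_T$ has a basis consisting of the injections $f\colon[m_i]\to T$, for all $i$, and we call $\im f$ the \emph{support} of $f$. For $S\subset T$, the map $M_S\to M_T$ identifies $M_S$ with the span of the basis elements supported in $S$. So for any submodule $V\subset M$ we may regard $V_S$ as a subgroup of $V_T$. By functoriality, a permutation $\sigma$ of $T$ carries $V_S$ to $V_{\sigma(S)}$.

The subgroup $M_T^A$ is spanned by the basis elements whose support does not contain $A$. Therefore
\begin{equation}
\label{eq:restrict}
M_S\cap M_T^A=M_S^A\qquad\text{for }A\subset S\subset T.
\end{equation}
If $M$ is generated in degree $\leq k$, then all $m_i\leq k$, so $M_T^A=M_T$ whenever $\abs{A}>k$.

\para{The functor $H_1$} Since $M$ is projective, $H_1(M/V)$ is the kernel of $H_0(V)\to H_0(M)$. That is,
\begin{equation}
\label{eq:H1}
H_1(M/V)_T\cong\big(V_T\cap M_T^T\big)\big/V_T^T.
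\end{equation}

\section{Combinatorics of transpositions}
\label{sec:combinatorics}

In this section we prove Theorem~\ref{main:saturation}. Fix $M$ and $V$ as in that theorem, and for $A\subset T$ set
\[N(A,T)=V_T\cap M_T^A.\]
We must show that $N(A,T)=V_T^A$ when $\abs{T}>k+d$. We will use only the following properties, in which $A\subset S\subset T$.
\begin{enumerate}[label=(N\arabic*),itemsep=1pt]
\item \label{N:mono} $N(\emptyset,T)=0$, $\ V_T^A\subset N(A,T)$, and $N(A,T)\subset N(A+t,T)$ for $t\in T\setminus A$.
\item \label{N:restrict} $V_S\cap N(A,T)=N(A,S)$.
\item \label{N:gen} $N(A,T)=V_T$ if $\abs{A}>k$.
\item \label{N:rel} $N(T,T)=V_T^T$ if $\abs{T}>d$.
\item \label{N:swap} If $t\in S\setminus A$, $u\in T\setminus S$, and $x\in N(A+t,S)$, then $x-(t\ u)x\in N(A,S+u)$.
\end{enumerate}
The first four are immediate from \S\ref{sec:based}. For \ref{N:swap}, consider a basis element $f$ of $M_S^{A+t}$. If its support misses a point of $A$, then the support of $(t\ u)f$ misses the same point. Otherwise its support misses both $t$ and $u$, and $f-(t\ u)f=0$. In either case $f-(t\ u)f\in M_{S+u}^A$. Since $(t\ u)$ preserves $V_{S+u}$, this proves \ref{N:swap}.

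\begin{definition}
A set $S$ is \emph{$A$-small} if $A\subset S$ and $\abs{S}\leq\max\big(d,\ k+d+1-\abs{A}\big)$. For $A\subset T$, set
\[R(A,T)=V_T^A+\sum_{\substack{S\subset T\\ S\text{ is }A\text{-small}}}N(A,S).\]
\end{definition}

We have $R(A,T)\subset N(A,T)$ by \ref{N:mono} and \ref{N:restrict}, and clearly $R(A,S)\subset R(A,T)$ for $A\subset S\subset T$.

\begin{lemma}
\label{lem:swap}
If $t\in T\setminus A$ and $\abs{T}+\abs{A}>k+d$, then $R(A+t,T)\subset R(A,T)+V_{T-t}$.
\end{lemma}

\begin{proof}
Since $V_T^{A+t}=V_T^A+V_{T-t}$, it is enough to treat an element $x\in N(A+t,S)$, where $S\subset T$ is $(A+t)$-small. Such an $S$ is also $A$-small. If $\abs{A}>k$, then $x\in V_S=N(A,S)\subset R(A,T)$ by \ref{N:gen}.

If $\abs{A}\leq k$, then $\abs{S}\leq k+d-\abs{A}<\abs{T}$. So there is a point $u\in T\setminus S$, and $S+u$ is $A$-small. By \ref{N:swap}, $x-(t\ u)x$ lies in $N(A,S+u)\subset R(A,T)$, while $(t\ u)x$ lies in $V_{S-t+u}\subset V_{T-t}$.
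\end{proof}

\begin{lemma}
\label{lem:small}
$N(A,T)=R(A,T)$ for all finite sets $A\subset T$.
\end{lemma}

\begin{proof}
We use induction on $\abs{T\setminus A}$. If $T$ is $A$-small there is nothing to prove, so assume that $\abs{T}>d$ and $\abs{T}+\abs{A}>k+d+1$. If $A=T$, the claim follows from \ref{N:rel}. Otherwise choose $t\in T\setminus A$. The inductive hypothesis applies to both $(A+t,T)$ and $(A,T-t)$. Using it for the first pair, together with \ref{N:mono} and Lemma~\ref{lem:swap}, we get
\[N(A,T)\ \subset\ N(A+t,T)\ =\ R(A+t,T)\ \subset\ R(A,T)+V_{T-t}.\]
Thus any $x\in N(A,T)$ can be written as $x=r+y$ with $r\in R(A,T)$ and $y\in V_{T-t}$. By \ref{N:restrict} and the inductive hypothesis for the second pair,
\[y=x-r\ \in\ V_{T-t}\cap N(A,T)\ =\ N(A,T-t)\ =\ R(A,T-t)\ \subset\ R(A,T).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:saturation}]
When $\abs{T}>k+d$, the inequality in Lemma~\ref{lem:swap} holds for every subset of $T$. We can therefore use that lemma to remove the points of $A$ one at a time:
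\[N(A,T)=R(A,T)\ \subset\ R(\emptyset,T)+\sum_{a\in A}V_{T-a}=V_T^A,\]
since $R(\emptyset,T)\subset N(\emptyset,T)=0$. The opposite inclusion is part of \ref{N:mono}.
\end{proof}

\section{Bounds on the higher syzygies}
\label{sec:homology}

\begin{lemma}
\label{lem:syzygy}
Let $M$ and $P$ be based FI-modules, let $V\subset M$ be saturated above $c$, and let $\varphi\colon P\onto V$ be a surjection with kernel $X$. Then $X\subset P$ is saturated above $c+1$.
\end{lemma}

\begin{proof}
Fix $T$ with $\abs{T}>c+1$. We prove that $X_T\cap P_T^A\subset X_T^A$ by induction on $\abs{A}$; the opposite inclusion and the case $A=\emptyset$ are trivial. Let $t\in T\setminus A$ and $z\in X_T\cap P_T^{A+t}$. Write $z=x+y$ with $x\in P_T^A$ and $y\in P_{T-t}$. Then $\varphi(y)=-\varphi(x)$ lies in
\[V_{T-t}\cap M_T^A\ =\ V_{T-t}\cap M_{T-t}^A\ =\ V_{T-t}^A\ =\ \varphi\big(P_{T-t}^A\big),\]
by \eqref{eq:restrict}, the saturation of $V$, and the surjectivity of $\varphi$, respectively. Choose $y'\in P_{T-t}^A$ with $\varphi(y')=\varphi(y)$. Then $y-y'\in X_{T-t}$, and $x+y'$ lies in $X_T\cap P_T^A$, which is $X_T^A$ by induction. Hence $z=(x+y')+(y-y')\in X_T^{A+t}$.
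\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:regularity}]
Choose a resolution $\cdots\to M_1\to M_0\to W\to 0$ by based modules, with $M_0$ generated in degree $\leq k$. For $p>0$ let $X_p\subset M_{p-1}$ be the image of $M_p$. Since $M_0/X_1\cong W$, Theorem~\ref{main:saturation} says that $X_1$ is saturated above $k+d$. By Lemma~\ref{lem:syzygy} and induction, $X_p$ is saturated above $p+k+d-1$. Dimension shifting gives $H_p(W)\cong H_1(M_{p-1}/X_p)$, and by \eqref{eq:H1} this vanishes on every set $T$ with $\abs{T}>p+k+d-1$.
\end{proof}

\section{Further applications of the argument}
\label{sec:further}

\subsection{A bound independent of the generators}

The generating degree of $M$ entered only through \ref{N:gen}, and \ref{N:gen} was used only in the case $\abs{A}>k$ of Lemma~\ref{lem:swap}. In that case the set $S$ satisfies $k+2\leq\abs{A+t}\leq\abs{S}\leq d$. If we run the proof with $k=d-1$, no such $S$ exists, so no hypothesis on the generators is needed. Thus $\deg H_1(W)\leq d$ alone implies
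\[\deg H_p(W)\leq p+2d-2\qquad\text{for every }p>0.\]
For modules generated in finite degree, this refinement is recorded and shown to be sharp by Bahran \cite[Theorem~A]{BahranR}.

\subsection{Torsion-free FI-modules}

An FI-module $V$ is \emph{torsion-free} if all its structure maps are injective. Given a finite set $T$, let $T'=\{t':t\in T\}$ be a disjoint copy, and regard each $V_S$ with $S\subset T$ as a subgroup of $V_{T\sqcup T'}$. For $A\subset T$, let $J_A$ be the operator $\prod_{a\in A}\big(1-(a\ a')\big)$ on $V_{T\sqcup T'}$. The following is \cite[Theorem~E$'$]{CE}.

\begin{theoremprime}[Church--Ellenberg]
Let $V$ be a torsion-free FI-module generated in degree $\leq d$. Suppose that $(1-\tau_0)\cdots(1-\tau_k)$ acts on $V$ by zero whenever $\tau_0,\ldots,\tau_k$ are disjoint transpositions. Then $V_T\cap\ker J_A=V_T^A$ whenever $A\subset T$ and $\abs{T}>k+d$.
\end{theoremprime}

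\begin{proof}
Fix $T$, and set $N(A,S)=V_S\cap\ker J_A$ for $A\subset S\subset T$. The argument of \S\ref{sec:combinatorics} involves only subsets of $T$, so it suffices to check \ref{N:mono}--\ref{N:swap} for these.

Property \ref{N:mono} holds because $J_\emptyset=1$, the factors of $J_A$ commute, and $(a\ a')$ fixes $V_{T-a}$ pointwise. Property \ref{N:restrict} holds by definition, and \ref{N:gen} by hypothesis. Property \ref{N:rel} holds because $V_S=V_S^S$ when $\abs{S}>d$. For \ref{N:swap}, apply $(t'\ u)$ to the equation $J_A\big(1-(t\ t')\big)x=0$. This transposition commutes with $J_A$, fixes $x$, and conjugates $(t\ t')$ to $(t\ u)$. We obtain $J_A\big(1-(t\ u)\big)x=0$, as required.
\end{proof}

Their Theorem~E follows as in \cite[\S3.1]{CE}. Suppose that $M$ is torsion-free and generated in degree $\leq k$, and that $V\subset M$ is generated in degree $\leq d$. Among $m+1$ disjoint transpositions, at least one fixes any given set of size $\leq m$ pointwise. Applying this to the generators of $M$ and of $V$, we see that Theorem~B$'$ applies to $V$ with $\min(k,d)$ in place of $k$. Since $V_T^A\subset V_T\cap M_T^A\subset V_T\cap\ker J_A$, we conclude that $V_T\cap M_T^A=V_T^A$ whenever $\abs{T}>\min(k,d)+d$.

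\end{document}
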